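\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\weak}{\overset{*}{\rightharpoonup}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dx}{\,dx}
\newcommand{\dy}{\,dy}
\newcommand{\step}[1]{\par\medskip\fbox{#1}\par\nopagebreak\medskip\noindent}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem*{NTeo}{Theorem}
\newtheorem{Teo}{Theorem}
\newtheorem{prop}[Teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[A short proof of upper semicontinuity]{A short proof of the upper semicontinuity\\ of a quasiconcave functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

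\begin{document}

\begin{abstract}
De Rosa, Serre and Tione \cite{DST} showed that $\D(A)=\int_{\T^n}\det(A(x))^{\frac1{n-1}}\dx$ is weakly upper semicontinuous on non-negative definite $L^p$ matrix fields whose divergence is a measure, provided $p>\frac n{n-1}$. We give a short proof. A sharp Sobolev-type inequality passes to weak limits because gradients of convex functions are compact, and testing it on small ellipsoids gives the theorem.
\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 49J45, 49Q22, 26B25.}

\section{Introduction}

Let $n\ge2$, let $\T^n=\R^n/\Z^n$, and let $\Sym^+(n)$ be the cone of non-negative definite symmetric matrices of size $n$. This note concerns the functional
\[
\D(A)\doteq\int_{\T^n}\det(A(x))^{\frac1{n-1}}\dx
\]
on
\[
X_p\doteq\{A\in L^p(\T^n,\Sym^+(n)):\ \dv A\in\mathcal M(\T^n,\R^n)\},
\]
where $\mathcal M$ stands for finite Radon measures and the divergence acts on rows. We write $A_k\rightharpoonup A$ in $X_p$ when the fields converge weakly in $L^p$ (weakly-$*$ for $p=\infty$) and their divergences converge weakly-$*$ as measures.

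The functional was introduced by Serre \cite{SER}. He proved that it is finite on $X_1$, and that divergence-free fields satisfy the quasiconcavity inequality
\begin{equation}\label{qc}
\D(A)\le\det\left(\int_{\T^n}A(x)\dx\right)^{\frac1{n-1}}.
\end{equation}
For fields with values in a vector space, the theory of Fonseca and M\"uller \cite{FM} turns inequalities of this type into semicontinuity theorems. It relies on Fourier projections, which do not preserve $\Sym^+(n)$. De Rosa, Serre and Tione overcame this obstacle and obtained the following result.

\begin{NTeo}[\cite{DST}]
If $\frac n{n-1}<p\le\infty$ and $A_k\rightharpoonup A$ in $X_p$, then
\[
\limsup_k\D(A_k)\le\D(A).
\]
\end{NTeo}

Their proof first makes the fields smooth and uniformly positive. It then blows them up at a point, glues them to a constant matrix, and solves a periodic Monge--Amp\`ere equation for each index and each scale. The solutions must be bounded in both parameters, which is done through Young measures and the coefficients of the characteristic polynomial. De Rosa and Tione \cite{DT} later adapted this scheme to sequences in $X_1$. Skipper and Wiedemann \cite{SW} proved a semicontinuity theorem under general convex constraints; together with \eqref{qc}, it gives the result when $p>n$ and $\dv A_k=0$. Further quasiconcave integrands on cones were found in \cite{GRS}.

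In Section \ref{mainS} we prove the full theorem in three short steps. Apart from basic real and functional analysis, we use only the existence of the Brenier map and its almost everywhere Jacobian equation. We need no regularity theory for the Monge--Amp\`ere equation and no Young measures, and we do not assume \eqref{qc} or any other result of \cite{SER,DST}. The fields $A_k$ are never modified. Our potentials are $1$-Lipschitz by construction, so they require no estimates.

The proof goes through one inequality. If $f$ and $\mu$ are weak limits of $\det(A_k)^{\frac1{n-1}}$ and $|\dv A_k|$, then
\begin{equation}\label{key}
n\omega_n^{\frac1n}\left(\int\varphi^{\frac n{n-1}}f\dx\right)^{\frac{n-1}n}\le\int|A\nabla\varphi|\dx+\int\varphi\,d\mu
\qquad\text{for all }0\le\varphi\in C_c^\infty(\R^n),
\end{equation}
where $\omega_n$ is the volume of the unit ball. For a constant sequence this follows from \cite[Theorem 2.3]{SER}. That result cannot simply be applied to $\varphi A_k$, since it produces $\int|A_k\nabla\varphi|\dx$, which is lower and not upper semicontinuous. We let $k\to\infty$ one line earlier in the transport argument, while $A_k\nabla\varphi$ is still paired with the gradient of a convex function. These gradients converge strongly, so only the weak limit $A$ appears in \eqref{key}. The constant in \eqref{key} is the isoperimetric one, and testing on small ellipsoids gives exactly $f\le\det(A)^{\frac1{n-1}}$.

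Several ingredients are borrowed. Step 1 below is Serre's transport argument for convex domains \cite{SER}, a relative of the proofs of the isoperimetric and Sobolev inequalities in \cite{GRO,CNV}. Passing to the limit in a localized Sobolev inequality is the device behind Lions' concentration-compactness lemma \cite{LIO}. The compactness of convex potentials, and the fact that $\mu$ is negligible at small scales, are both used in \cite{DST}. What is new, to our knowledge, is inequality \eqref{key} and its use in place of the periodic construction.

Section \ref{critS} is not needed for the theorem. There we show that \eqref{key} also gives the bounds of \cite{DT} for $p\le\frac n{n-1}$, and we recall why semicontinuity fails in that range.

\subsection{Notation and preliminary results}

We set $n'\doteq\frac n{n-1}$. Functions and measures on $\T^n$ are identified with their periodic lifts to $\R^n$, and integrals with no domain indicated are over $\R^n$. We write $B_r\doteq B_r(0)$, $(\cdot,\cdot)$ for the scalar product, $\|\cdot\|$ for the operator norm of a matrix, and $\rho_\delta\ge0$ for a standard mollifier. For $X,Y\in\Sym^+(n)$, the arithmetic-geometric mean inequality for the eigenvalues of $X^{1/2}YX^{1/2}$ reads
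\begin{equation}\label{amgm}
\tr(XY)\ge n\,(\det X\det Y)^{\frac1n}.
\end{equation}

Almost every point is a Lebesgue point of a given locally integrable function, and a positive Radon measure $\mu$ satisfies $\mu(B_r(a))=O(r^n)$ as $r\to0$ for almost every $a$; see \cite[Chapter 1]{EVG}. The distributional Hessian of a convex function $u:\R^n\to\R$ is a $\Sym^+(n)$-valued Radon measure. We denote by $Hu$ the density of its absolutely continuous part, which agrees almost everywhere with the Alexandrov Hessian; see \cite[Chapter 6]{EVG}.

We will use the following classical result of \cite{BRE,MCC}; see also \cite[Theorems 2.12 and 4.8]{VIL}.

\begin{Teo}[Brenier, McCann]\label{BM}
Let $g\in L^1(\R^n)$ be non-negative and compactly supported, with $m\doteq\int g\dx>0$. There is a convex $1$-Lipschitz function $u:\R^n\to\R$ such that
\[
\det(Hu)=\frac{\omega_n}{m}\,g\qquad\text{a.e. on }\{g>0\}.
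\]
\end{Teo}

Here $\nabla u$ is the Brenier map from $m^{-1}g\dx$ to the uniform probability measure on $B_1$. The potential can be taken $1$-Lipschitz on all of $\R^n$: replacing it by the supremum of its affine minorants with slope in $\overline{B_1}$ leaves its gradient unchanged a.e.\ on $\{g>0\}$.

\section{The case $p>\frac n{n-1}$}\label{mainS}

This section contains the proof of the theorem of De Rosa, Serre and Tione, which we restate.

\begin{Teo}\label{main}
If $\frac n{n-1}<p\le\infty$ and $A_k\rightharpoonup A$ in $X_p$, then
\[
\limsup_k\D(A_k)\le\D(A).
\]
\end{Teo}

We first record a standard compactness property.

\begin{rem}\label{compact}
If $u_k:\R^n\to\R$ are smooth, convex and $1$-Lipschitz, then a subsequence of $\nabla u_k$ converges almost everywhere. Indeed, by Arzel\`a--Ascoli, a subsequence of $u_k-u_k(0)$ converges locally uniformly to a convex function $u$. Passing to the limit in $u_k(y)\ge u_k(x)+(\nabla u_k(x),y-x)$ shows that every cluster point of $\nabla u_k(x)$ is a subgradient of $u$ at $x$. Hence $\nabla u_k(x)\to\nabla u(x)$ wherever $u$ is differentiable.
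\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Convergence in $X_\infty$ implies convergence in every $X_p$, so let $p<\infty$. The functions $f_k\doteq\det(A_k)^{\frac1{n-1}}\le\|A_k\|^{n'}$ are bounded in $L^{p/n'}(\T^n)$, and $p/n'>1$. The measures $\dv A_k$ are bounded, since they converge weakly-$*$. After passing to a subsequence that realizes $\limsup_k\D(A_k)$, we may therefore assume that
\[
f_k\rightharpoonup f\ \text{ in }L^{p/n'}(\T^n),\qquad|\dv A_k|\weak\mu\ \text{ in }\mathcal M(\T^n).
\]
Then $\D(A_k)\to\int_{\T^n}f\dx$, and it suffices to prove
\begin{equation}\label{goal}
f(a)^{n-1}\le\det(A(a))\qquad\text{for a.e. }a.
\end{equation}
Steps 1 and 2 prove \eqref{key} for a fixed $0\le\varphi\in C_c^\infty(\R^n)$, and Step 3 deduces \eqref{goal}.

\step{Step 1: transport to the unit ball}%
We claim that for each $k$ there is a smooth, convex, $1$-Lipschitz function $u_k$ such that
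\begin{equation}\label{transport}
n\omega_n^{\frac1n}\left(\int\varphi^{n'}f_k\dx\right)^{\frac1{n'}}\le\int\varphi\tr(A_kHu_k)\dx+\frac1k.
\end{equation}
Put $g\doteq\varphi^{n'}f_k$ and $m\doteq\int g\dx$. If $m=0$, take $u_k=0$. Otherwise let $u$ be given by Theorem \ref{BM}. Since $\det(\varphi A_k)=g^{n-1}$, inequality \eqref{amgm} gives
\[
\varphi\tr(A_kHu)\ge n\left(\frac{\omega_n}{m}\right)^{\frac1n}g\qquad\text{a.e. in }\R^n.
\]
The functions $u*\rho_\delta$ are smooth, convex and $1$-Lipschitz. They satisfy $H(u*\rho_\delta)\ge(Hu)*\rho_\delta\ge0$, and $(Hu)*\rho_\delta\to Hu$ a.e.\ as $\delta\to0$. By Fatou's lemma,
\[
\liminf_{\delta\to0}\int\varphi\tr\big(A_kH(u*\rho_\delta)\big)\dx\ge\int\varphi\tr(A_kHu)\dx\ge n\omega_n^{\frac1n}m^{\frac1{n'}}.
\]
So $u_k\doteq u*\rho_\delta$ satisfies \eqref{transport} for $\delta$ small enough.

\step{Step 2: the limit $k\to\infty$}%
Testing $\dv A_k$ with the smooth field $\varphi\nabla u_k$ and using $|\nabla u_k|\le1$, we get
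\begin{equation}\label{parts}
\int\varphi\tr(A_kHu_k)\dx\le-\int(A_k\nabla\varphi,\nabla u_k)\dx+\int\varphi\,d|\dv A_k|.
\end{equation}
By Remark \ref{compact}, along a subsequence $\nabla u_k$ converges a.e.\ to a field $\xi$ with $|\xi|\le1$. By dominated convergence, it converges strongly in $L^{\frac p{p-1}}(\spt\varphi)$. Since $A_k\nabla\varphi\rightharpoonup A\nabla\varphi$ in $L^p$,
\begin{equation}\label{ws}
-\int(A_k\nabla\varphi,\nabla u_k)\dx\longrightarrow-\int(A\nabla\varphi,\xi)\dx\le\int|A\nabla\varphi|\dx.
\end{equation}
Letting $k\to\infty$ in \eqref{transport} and \eqref{parts} now gives \eqref{key}. The subsequence depends on $\varphi$, but $f$, $A$ and $\mu$ do not, so \eqref{key} holds for every $\varphi$.

\step{Step 3: testing on small ellipsoids}%
Let $a$ be a Lebesgue point of $f$ and $A$ at which $\mu(B_r(a))=O(r^n)$. Almost every point has these properties. Fix $\varepsilon>0$ and put $P\doteq A(a)+\varepsilon\id_n$, so that $\|A(a)P^{-1}\|\le1$. Given $0\le\psi\in C_c^\infty(\R^n)$ and $r>0$, we apply \eqref{key} to the function $\varphi$ defined by $\varphi(a+rPy)=\psi(y)$. Then $\int\varphi\,d\mu=O(r^n)$. Changing variables and dividing by $r^{n-1}\det P$, we find
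\[
\frac{n\omega_n^{1/n}}{(\det P)^{1/n}}\left(\int\psi(y)^{n'}f(a+rPy)\dy\right)^{\frac1{n'}}
\le\int|A(a+rPy)P^{-1}\nabla\psi(y)|\dy+O(r).
\]
As $r\to0$, the functions $f(a+rP\,\cdot)$ and $A(a+rP\,\cdot)$ converge in $L^1_{\rm loc}$ to $f(a)$ and $A(a)$. Hence
\[
n\omega_n^{\frac1n}\,\|\psi\|_{L^{n'}}\left(\frac{f(a)^{n-1}}{\det P}\right)^{\frac1n}\le\int|\nabla\psi|\dy.
\]
Take $\psi=\chi_{B_1}*\rho_\delta$. The right-hand side is at most the perimeter $n\omega_n$ of $B_1$, while $n\omega_n^{1/n}\|\psi\|_{L^{n'}}\to n\omega_n$ as $\delta\to0$. Thus $f(a)^{n-1}\le\det(A(a)+\varepsilon\id_n)$, and letting $\varepsilon\to0$ proves \eqref{goal}.
\end{proof}

\begin{rem}\label{ext}
The hypothesis $p>\frac n{n-1}$ is needed only to keep $f_k$ from concentrating. Suppose just that $A_k\rightharpoonup A$ in $X_1$, and that $|\dv A_k|\weak\mu$ and $f_k\dx\weak\nu$ in $\mathcal M(\T^n)$. By the Dunford--Pettis theorem $\{A_k\}_k$ is equi-integrable, so Egorov's theorem gives $\int(A_k\nabla\varphi,\nabla u_k-\xi)\dx\to0$. Thus \eqref{ws} still holds, and Steps 1 and 2 prove \eqref{key} with $d\nu$ in place of $f\dx$.
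\end{rem}

\section{The case $p\le\frac n{n-1}$}\label{critS}

In this range the determinants can concentrate. The following description of their limit is due to De Rosa and Tione \cite{DT}; we state it with an explicit constant and derive it from \eqref{key}.

\begin{prop}\label{crit}
Let $A_k\rightharpoonup A$ in $X_1$. Assume that $|\dv A_k|\weak\mu$ and $\det(A_k)^{\frac1{n-1}}\dx\weak\nu$ in $\mathcal M(\T^n)$, and let $\nu=f\dx+\nu^s$ be the Lebesgue decomposition of $\nu$. Then:
\begin{enumerate}[(i)]
\item $f\le\det(A)^{\frac1{n-1}}$ almost everywhere;
\item if the limit $A$ belongs to $L^{n'}$, then
\[
\nu^s\le\sum_{x\in\T^n}\left(\frac{\mu(\{x\})}{n\omega_n^{1/n}}\right)^{n'}\delta_x.
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Remark \ref{ext}, inequality \eqref{key} holds for $\nu$, and hence for $f\dx\le\nu$. Step 3 uses only that $f$ and $A$ are integrable, so it gives (i).

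For (ii), choose $\chi_{B_r(x)}\le\varphi\le\chi_{B_{2r}(x)}$ with $|\nabla\varphi|\le2/r$. Writing $C$ for dimensional constants, we obtain from H\"older's inequality
\begin{equation}\label{balls}
n\omega_n^{\frac1n}\,\nu(B_r(x))^{\frac1{n'}}\le C\|A\|_{L^{n'}(B_{2r}(x))}+\mu(B_{2r}(x)).
\end{equation}
Letting $r\to0$ gives the required bound on $\nu(\{x\})$. By inner regularity, it remains to show that $\nu(K)=0$ for every compact Lebesgue-null set $K$ containing no atom of $\mu$. Let $\{x_i\}_i$ be a maximal $r$-separated subset of $K$. The balls $B_r(x_i)$ cover $K$, and the balls $B_{2r}(x_i)$ have bounded overlap. Raising \eqref{balls} to the power $n'$ and summing over $i$, we get
\[
\nu(K)\le C\int_{K+B_{2r}}\|A\|^{n'}\dx+C\mu(K+B_{2r})\sup_{x\in K}\mu(B_{2r}(x))^{\frac1{n-1}}.
\]
As $r\to0$, the integral tends to $0$ because $K$ is compact and null. The supremum tends to $0$ because $K$ is compact and contains no atom of $\mu$.
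\end{proof}

\begin{rem}
The counterexample of \cite[Section 3]{DST} attains the bound in (ii). For $k\ge3$, let $A_k\doteq k^{n-1}\chi_{B_{1/k}}\id_n$ on $\T^n$. These fields are bounded in $L^{n'}$ and tend to $0$ in $L^1$, and
\[
|\dv A_k|\weak n\omega_n\delta_0,\qquad\det(A_k)^{\frac1{n-1}}\dx\weak\omega_n\delta_0.
\]
Hence $A_k\rightharpoonup0$ in $X_p$ for every $1\le p\le\frac n{n-1}$, whereas $\D(A_k)=\omega_n>\D(0)$. So the range of $p$ in Theorem \ref{main} and the constant in Proposition \ref{crit} are both optimal.
\end{rem}

\end{document}
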